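\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}

\title[Formality of planar polygon spaces]{Formality and the cohomology ring of moduli spaces of planar polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of every generic planar polygonal linkage is formal, and we compute its integral cohomology ring. Thus its rational homotopy type is determined explicitly by the long sets of edges. Two tools are used: (1) flows that push coinciding points of a circle apart, and (2) a criterion that recovers the differential forms on a closed manifold from one half of them.
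\end{abstract}

\maketitle

\section{Introduction}

A space is called \textit{formal} if its algebra of differential forms is joined to its cohomology algebra by a chain of quasi-isomorphisms. The cohomology ring of a formal space determines its Sullivan minimal model and the Malcev completion of its fundamental group, and all its Massey products vanish. Compact K\"ahler manifolds are formal \cite{DGMS}, and hence so are the moduli spaces of generic polygons in $\R^3$. This argument does not pass to real loci. For instance, the real locus of $\overline{M}_{0,n}$, a close relative of planar polygon spaces, is not formal for $n\geq 6$ \cite{EHKR}.

We show that \textit{the moduli space $M(L)$ of every generic planar linkage is formal} (Theorem \ref{ThmFormal}), and we give \textit{a complete multiplication table for $H^*(M(L);\Z)$} (Theorem \ref{ThmRing}). Together they determine the rational homotopy type of $M(L)$ in the sense of Sullivan.

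The homology groups of $M(L)$ are due to Walker \cite{W} and to Farber and Sch\"utz \cite{FS}. Panina and Zhukova \cite{PZ} realized them by a perfect discrete Morse function, with two critical cells for each short set containing the longest edge. Our basis of cohomology is indexed in the same way. Farber, Hausmann and Sch\"utz \cite{FHS} computed the subring that comes from the ambient torus, which is one half of the cohomology. Sch\"utz \cite{S} found the rational products of this subring with the other half, and enough of the remaining structure to prove Walker's conjecture. Davis \cite{D} determined the rational ring when short sets containing the longest edge are small enough. In general he left open what he called \textit{exotic products}. We know of no earlier general result on the formality of $M(L)$.

We start from the description of $M(L)$ by weighted points on a circle, which also underlies the cell complex used in \cite{PZ}. Moving the points with different speeds presents $M(L)$, up to homotopy, as a double. This gives the ring.

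Formality then takes two steps. First we find a map $M(L)\to Q$ to a formal space that accounts for half of the cohomology. Away from a small subset, the forms on $M(L)$ are a trivial square-zero extension of the forms on $Q$. Next we use Poincar\'e duality to show that the small subset does no harm. The choice of $Q$ depends on whether three edges dominate the linkage.

The second step was suggested by Stasheff's theorem that the top cell cannot destroy formality \cite{St}, and by the use of duality in \cite{MSZ}. Square-zero models of this kind appear, under codimension hypotheses, in the work of Lambrechts and Stanley \cite{LS}. The passage from derivations to gradings goes back to Sullivan \cite{Su}.

Our argument needs both Poincar\'e duality and division by integers, so it leaves two questions open:

\textit{Is $M(L)$ formal when it is singular? Is its cochain algebra formal over $\Z$?}

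\section{Preliminaries}

\subsection*{Polygonal linkage: moduli space and points on the circle}

Fix $L=(l_1,\dots,l_n)$ with $0<l_1\leq\dots\leq l_n$, and put
$$M(L)=\Big\{u\in (S^1)^n:\ \sum l_iu_i=0\Big\}\Big/SO(2),\qquad m=n-1,\quad r=n-3.$$
Write $l(I)=\sum_{i\in I}l_i$ and normalize $l([n])=1$. A set $I$ is \textit{short} if $l(I)<1/2$ and \textit{long} if $l(I)>1/2$. We assume that $\{n\}$ is short and that $L$ is \textit{generic}, that is, every set is short or long. Then $M(L)$ is a closed orientable $r$-manifold. It is connected unless $\{n-2,n-1\}$ is long, in which case it consists of two tori \cite{W,FS}.

Let $K$ be the simplicial complex of all $J\subset[m]$ such that $J\cup\{n\}$ is short. Its faces are the complements in $[m]$ of the long subsets of $[m]$. Since $l([m])+l_n=1$,
\begin{equation}\label{two}
\text{any two long subsets of $[m]$ share at least two elements.}
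\end{equation}

The next theorem comes from the conformal barycenter of Douady and Earle \cite{DE}; see \cite{KM1,KM2}.

\begin{thm}
Let $\mathcal U\subset (S^1)^n$ consist of the configurations in which no long set of points coincides. The group $PSL_2(\R)$ acts freely and properly on $\mathcal U$, and inclusion induces a homeomorphism $M(L)\to\mathcal U/PSL_2(\R)$.\qed
\end{thm}

Hence $M(L)$ is homotopy equivalent to $U=\mathcal U/SO(2)$. Identify the circle with $S=\R\cup\{\infty\}$ and rotate the $n$-th point to $\infty$. Put
$$X=\big\{x\in S^m:\ \{i: x_i\neq\infty\}\text{ is long}\big\},\quad
Z=\big\{z\in S^m:\ \{i: z_i=0\}\text{ is long}\big\}.$$
Let $G_k$ be the additive group of real polynomials of degree less than $k$. It acts on $S^m$ by $(g\cdot x)_i=x_i+g(i)$. Then
$$U=X\setminus G_1\cdot Z.$$

\subsection*{Differential algebras}

An \textit{algebra} is a graded commutative differential algebra over $\R$. An \textit{equivalence} is a chain of quasi-isomorphisms. We denote by $\A(N)$ the algebra of polynomial forms on the singular simplices of $N$, and by $\A(N,N')$ the kernel of the restriction to $N'$. On manifolds these forms are naturally equivalent to smooth forms. For finite complexes, formality over $\R$ implies formality over $\mathbb Q$ \cite{Su,HS}.

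For a module $\N$ over an algebra $D$, we write $D\ltimes\N$ for $D\oplus\N$ with $\N\cdot\N=0$. An augmented $D$-algebra equivalent to some $D\ltimes \N$ is a \textit{trivial extension} of $D$. We write $D^\vee$ for the linear dual of $D$, graded so that the dual of $D^k$ has degree $r-k$.

A quasi-isomorphism $D\to D'$ gives quasi-isomorphisms
$$D\ltimes D^\vee\longleftarrow D\ltimes D'^\vee\longrightarrow D'\ltimes D'^\vee.$$
Therefore $D\ltimes D^\vee$ is formal whenever $D$ is.

\section{Pushing points apart}

\begin{lemma}\label{LemFlow}
Let $\R$ act on a Hausdorff space $N$, and let $F\subset N$ be such that the action map $\R\times F\to N$ is a closed embedding. Put $N_+=N\setminus(-\infty,0]\cdot F$ and $N_-=N\setminus[0,\infty)\cdot F$.
\begin{enumerate}
\item The inclusions $N_\pm\to N$ are weak equivalences.
\item The $\A(N)$-algebra $\A(N\setminus F)$ is equivalent to $\A(N)\oplus\A(N,N\setminus\R\cdot F)$. The projection to $\A(N)$ corresponds to restriction to $N_-$.
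\item The non-unital $\A(N)$-algebra $\A(N,N\setminus F)$ is equivalent to one with zero multiplication.
\item If $\R^2$ acts and $\R^2\times F\to N$ is a closed embedding, then $\A(N\setminus F)$ is a trivial extension of $\A(N)$. The augmentation is restriction to the set $N_-$ of the first factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The flow in positive time preserves $N_+$. It carries any compact set into $N_+$, since a compact set meets $\R\cdot F$ in a compact set. The case of $N_-$ is symmetric.

(2) We have $N_+\cup N_-=N\setminus F$ and $N_+\cap N_-=N\setminus\R\cdot F$. By (1) and Mayer--Vietoris, $\A(N\setminus F)$ is equivalent to
$$\A(N)\times_{\A(N\setminus\R\cdot F)}\A(N)=\A(N)\oplus I,\qquad I=\A(N,N\setminus\R\cdot F).$$

(3) The diagonal map from $\A(N)$ to this fibre product factors through the quasi-isomorphic algebra $\A(N)+I[t,dt]\subset \A(N)[t,dt]$, which surjects onto the fibre product by evaluation at $t=0,1$. The kernel of this surjection contains $I\,dt$ as a quasi-isomorphic submodule, and $(I\,dt)^2=0$.

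(4) Apply (2) to the first factor. Then apply (3) to the second factor and the set $\R\cdot F$.
\end{proof}

We also need the circle $\tilde S=\R\cup\mathbb I$ obtained from $S$ by blowing $\infty$ up to a closed arc $\mathbb I$. Translations act on it, fixing $\mathbb I$ pointwise.

\begin{lemma}\label{LemProper}
Let $\mathcal S\subset\mathcal S'$ be families of subsets of $[m]$, such that each member of $\mathcal S$ shares at least $k$ elements with each member of $\mathcal S'$. In $S^m$ or in $\tilde S^m$, let $F$ be the set of points whose coordinates vanish on some member of $\mathcal S$. Let $N$ be the set of points whose coordinates are real on some member of $\mathcal S'$. Then $G_k\times F\to N$ is a closed embedding.
\end{lemma}

\begin{proof}
If $g\cdot z=g'\cdot z'$, then $g$ and $g'$ agree at $k$ points, so $g=g'$. Suppose that $g_\nu\cdot z_\nu\to x\in N$. After passing to a subsequence, all $z_\nu$ vanish on the same member of $\mathcal S$. Then $g_\nu(i)$ converges for $k$ values of $i$. Hence $g_\nu$ converges, and so does $z_\nu$.
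\end{proof}

By \eqref{two}, the map $G_2\times Z\to X$ is a closed embedding. Denote its image by $P$. Lemma \ref{LemFlow} applies to $N=X$, $F=G_1\cdot Z$ and the flow $x_i\mapsto x_i+ti$. It shows that $U$ is the homotopy pushout of $X\leftarrow X\setminus P\to X$.

\section{The cohomology ring}

Let $e_1,\dots,e_m$ be generators of an exterior algebra. For $A=\{i_1<\dots<i_k\}$ put $e_A=e_{i_1}\cdots e_{i_k}$. We use the same convention for other products indexed by sets.

\begin{thm}\label{ThmRing}
The group $H^*(M(L);\Z)$ is free, with a basis consisting of
\begin{itemize}
\item classes $x_J$ of degree $|J|$, for $J\in K$, and
\item classes $y_A$ of degree $|A|-2$, for long $A\subset[m]$.
\end{itemize}
Write $y(\pm e_A)=\pm y_A$ and $y(0)=0$. The multiplication is as follows.
\begin{enumerate}
\item There are classes $x_1,\dots,x_m$ of degree one, with $x_j^2=0$, whose product over $J$ is $x_J$ if $J\in K$ and is zero otherwise.
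\item $x_j\cdot y_A=y(e_je_A)$.
\item For $i<j$ and monomials $\alpha,\beta$ not involving $e_i,e_j$,
$$y(e_ie_j\alpha)\cdot y(e_ie_j\beta)=y(e_ie_j\alpha\beta).$$
\end{enumerate}
\end{thm}

By \eqref{two}, rule (3) gives all the products $y_Ay_B$. Such a product equals $\pm y_{A\cup B}$ if $|A\cap B|=2$, and vanishes otherwise.

\begin{proof}
Let $U_\pm$ be the two open sets given by Lemma \ref{LemFlow}. The exact sequence of the pair $(U,U_-)$ splits by part (1) of that lemma. By excision,
$$H^*(U)=H^*(X)\oplus H^*(X,X\setminus P).$$
The second summand is an ideal, with its usual product and module structure.

The space $X$ is homotopy equivalent to the union of the tori
$$T_J=\{x:\ x_i=-i^2\text{ for }i\notin J\},\qquad J\in K.$$
This gives (1), where $x_j$ is the class pulled back from the $j$-th circle. The classes $x_J$ are dual to the tori $T_J$.

Since $P\cong\R^2\times Z$, duality gives $H^k(X,X\setminus P)\cong H_{m-2-k}(Z)$. The space $Z$ is the union of the coordinate tori $Z_A=\{z_i=0,\ i\in A\}$ over all long $A\subset[m]$. Their fundamental classes form a basis of its homology. So the Thom classes $y_A$ of the submanifolds $P_A=G_2\cdot Z_A$ form a basis of $H^*(X,X\setminus P)$. We coorient $P_A$ by the contraction of $dx_A$ with the two vector fields generating $G_2$, namely by
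$$\omega_A=\sum_{i<j}(j-i)\,\partial_j\partial_i\,dx_A,$$
where $\partial_i$ is contraction with the $i$-th coordinate vector.

If $j\in A$, the $j$-th coordinate avoids $\infty$ on $P_A$, so $x_jy_A=0$. If $j\notin A$, the restriction of the class $x_j$ to $P_A$ is dual to the hypersurface $P_{A\cup\{j\}}$. This hypersurface is given by $z_j=0$, where $z_j$ is the $G_2$-invariant function obtained from the $j$-th coordinate by subtracting a linear function of the coordinates in $A$. Contracting $dx_j\wedge dx_A=dz_j\wedge dx_A$ gives $dz_j\wedge\omega_A$. This proves (2), including the sign.

Let $\varphi:H^*(X,X\setminus P)\to H^*(X)$ be the natural map. Then $y_Ay_B=\varphi(y_A)y_B$. We evaluate $\varphi(y_A)$ on a torus $T_J$ with $|J|=|A|-2$. No three of the points $(i,-i^2)$ are collinear. Hence $T_J$ misses $P_A$ unless $J=A\setminus\{i,j\}$, and in that case they meet transversally at one point. The sign of the intersection is that of the corresponding coefficient of $\omega_A$. Therefore
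$$\varphi(y_A)=\sum_{i<j}\partial_j\partial_i\,e_A\Big|_{e=x}.$$
Now multiply by $y_B$ and use (2). Only a term with $\{i,j\}=A\cap B$ can survive, and this gives (3).
\end{proof}

\begin{rem}\label{RemForget}
Let $Q_k$ be the space of configurations, modulo rotations, of points indexed by $[n]\setminus\{k\}$ in which no long set coincides. Here $k<n$, and ``long'' still refers to $L$. The above proof applies to $Q_k$, with $\mathcal S=\{A\subset[m]\setminus\{k\}: A\text{ long}\}$ and $\mathcal S'=\{A\subset[m]\setminus\{k\}: A\cup\{k\}\text{ long}\}$ in Lemma \ref{LemProper}. It shows that the forgetful map $U\to Q_k$ identifies $H^*(Q_k)$ with the span of those $x_J$ and $y_A$ whose index does not contain $k$. Exactly one of $J$ and $[m]\setminus J$ contains $k$, so this is half of the basis.
\end{rem}

\section{A criterion for formality}

\begin{prop}\label{PropCrit}
Let $U$ be homotopy equivalent to a closed connected oriented $r$-manifold, and let $f:U\to Q$ be a map. Assume the following.
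\begin{enumerate}
\item The map $f^*$ is injective in real cohomology. Its image $H_0$ has half the dimension of $H=H^*(U;\R)$ and vanishes in degree $r$.
\item The $\A(Q)$-algebra $\A(U)$ is the homotopy pullback of a diagram $C\to D'\leftarrow D$, in which $C$ is a trivial extension of $\A(Q)$ and $D'$ is a trivial extension of $D$.
\item The composites $C\to D'\to D$ and $C\to\A(Q)\to D$, formed with the augmentations, are homotopic as maps of $\A(Q)$-algebras.
\end{enumerate}
Then $\A(U)$ is equivalent to $\A(Q)\ltimes\A(Q)^\vee$. In particular, if $Q$ is formal, so is $U$.
\end{prop}

\begin{proof}
\textbf{Step 1. A model.} Give the square-zero ideal of $C$ weight one, and replace $C$ by a semifree $\A(Q)$-algebra on generators of positive weight. Thus $C=\bigoplus_{w\geq0}C_w$, with $C_0=\A(Q)$ and with a differential $d_C$ that preserves weights.

Write $D'=D\ltimes\N'$. Since $C$ is cofibrant and $D'\to D$ is surjective, the homotopy in (3) can be lifted. So we may assume that the $D$-component of $C\to D'$ kills all positive weights. The $\N'$-component is then a $C_0$-linear derivation $\xi$. The homotopy pullback is
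$$B=C\oplus\N,\qquad dc=d_Cc+\xi c\quad(c\in C),$$
where $\N$ is a shift of $\N'$. Here
\begin{equation}\label{rules}
\N\cdot\N=0,\qquad \xi(C_0)=0,\qquad C_w\cdot\N=0\ \text{ for }w>0.
\end{equation}

\textbf{Step 2. A derivation.} Choose a functional $\int$ on $B$, supported in degree $r$, that vanishes on exact elements and represents the fundamental class. For $b=c+\nu$ and $b'=c'+\nu'$, with $c\in C_w$, $c'\in C_{w'}$ and $\nu,\nu'\in\N$, put
$$\lambda(b,b')=\int \nu c'+\kappa\int cc',\qquad \kappa=\frac{w}{w+w'},$$
with $\kappa=0$ if $w=0$. Extend $\lambda$ bilinearly. Directly from the formula,
$$\lambda(b_1b_2,b')=\lambda(b_1,b_2b')+(-1)^{|b_1||b_2|}\lambda(b_2,b_1b').$$
Since $\int d=0$, we also have
$$\lambda(db,b')+(-1)^{|b|}\lambda(b,db')=\int\xi(c)c'-\kappa\int\xi(cc').$$
The right-hand side vanishes by \eqref{rules}. Indeed, both terms are zero if $w=0$, or if $w,w'>0$. If $w>0=w'$, they cancel.

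Thus $b\mapsto\lambda(b,\cdot)$ is a derivation $B\to B^\vee$ that commutes with $d$ and kills $C_0$. If $b$ is closed and $c_0$ is its component in $C_0$, then $c_0$ is closed, and $\int c_0=0$ by (1). Hence $\lambda(b,1)=\int b$.

Let $\M\to B$ be a minimal Sullivan model. By Poincar\'e duality, $\int$ gives a quasi-isomorphism of modules $\M\to\M^\vee$. Derivations of a Sullivan algebra lift, up to homotopy, through quasi-isomorphisms of modules. We obtain a derivation $\theta$ of $\M$, of degree zero and commuting with $d$, such that $\int\theta(b)b'=\lambda(b,b')$ on $H$. So $\theta$ kills $H_0$ and is the identity on $H^r$.

By (1), $H_0$ is its own orthogonal complement. For $b\in H$ and $b'\in H_0$ we have $\int\theta(b)b'=\int\theta(bb')=\int bb'$, whence $\theta b-b\in H_0$. Therefore $\theta$ acts on $H$ as a projection with kernel $H_0$.

\textbf{Step 3. A grading.} Call an element of $\M$ \textit{finite} if it is killed by a product of operators $\theta-w$ with $w\in\Z_{\geq0}$. The finite elements form a subalgebra closed under $d$. We show by induction on the degree that all elements are finite.

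Suppose this holds below degree $k$. Then the exact elements of degree $k$ are finite. So are the closed ones, since $\theta^2-\theta$ sends them to exact ones. Take the generators $v$ of degree $k$ in the order in which they are attached. By minimality, $dv$ is a polynomial in earlier generators of degree at most $k$, so it is finite. Hence some product of operators $\theta-w$ makes $v$ closed, and $v$ is finite.

The generalized eigenspaces of $\theta$ now give a grading $\M=\bigoplus_{w\geq0}\M_w$, compatible with the product and the differential. The summands with $w\geq2$ are acyclic, and the top class has weight one. So we get quasi-isomorphisms
$$\M\longrightarrow\M_0\ltimes\M_1\longrightarrow\M_0\ltimes\M_0^\vee,$$
the second one by Poincar\'e duality. Finally, the morphism $\A(Q)\to\M\to\M_0$ of the homotopy category is an isomorphism on cohomology.
\end{proof}

\section{Linkages without a heavy triangle}

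\begin{dfn}
The linkage $L$ \textit{has a heavy triangle} if $[r]$ contains three pairwise disjoint, possibly empty, sets, each of which forms a long set together with $\{n-2,n-1\}$.
\end{dfn}

In this section $L$ has no heavy triangle. In particular, $M(L)$ is connected. Call a set \textit{special} if it equals $A\cup B$ for long $A,B\subset[m]$ with $|A\cap B|=2$.

\begin{lemma}\label{LemSpecial}
A special set shares at least three elements with each long subset of $[m]$, and at least four with each special set.
\end{lemma}

\begin{proof}
Suppose that a special set $A\cup B$ meets a long set $A'\subset[m]$ only in $\{i,j\}$. By \eqref{two}, all three pairwise intersections of $A,B,A'$ equal $\{i,j\}$. So there are disjoint sets $I_1,I_2,I_3\subset[m]\setminus\{i,j\}$ such that each $I_s\cup\{i,j\}$ is long.

Since there is no heavy triangle, some $k\in\{n-2,n-1\}$ differs from $i$ and $j$. We may assume that $k\notin I_1\cup I_2$. As $l_k+l_n\geq l_i+l_j$, the disjoint sets $I_1\cup\{i,j\}$ and $I_2\cup\{k,n\}$ are both long. This is impossible.

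Now suppose that special sets $A\cup B$ and $A'\cup B'$ share at most three elements. By the first claim they share exactly three, and these lie in both $A'$ and $B'$. This contradicts $|A'\cap B'|=2$.
\end{proof}

\begin{prop}\label{PropLight}
If $L$ has no heavy triangle, then $M(L)$ is formal.
\end{prop}

\begin{proof}
We apply Proposition \ref{PropCrit} to the inclusion $U\to X$. The space $X$ is formal, since the invariant forms on $\bigcup T_J$ make up a copy of its cohomology. Condition (1) follows from Theorem \ref{ThmRing}.

Let $Z_0\subset Z$ consist of the points whose coordinates vanish on some special set. Let $X_0\subset X$ consist of the points whose coordinates are real on some special set. Put $P_0=G_2\cdot Z_0$. By Lemma \ref{LemFlow}, $\A(U)$ is equivalent to $\A(X)\oplus\A(X,X\setminus P)$. Consider the quotient
$$C=\A(X)\oplus I,\qquad I=\A(X\setminus P_0,X\setminus P).$$
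Adding the two components and restricting gives a map $C\to\A(X_0\setminus P_0)$. The kernel of the quotient map is $\A(X,X\setminus P_0)$. So, by excision, $\A(U)$ is the homotopy pullback of
$$C\longrightarrow D'=\A(X_0\setminus P_0)\longleftarrow D=\A(X_0).$$

\textbf{The algebra $D'$.} By Lemmas \ref{LemSpecial} and \ref{LemProper}, $G_4\times Z_0\to X_0$ is a closed embedding. Apply Lemma \ref{LemFlow}(4) to $P_0\subset X_0$ and the flows given by the polynomials $i^2$ and $i^3$. It shows that $D'$ is a trivial extension of $D$.

The translate of $Z_0$ by the polynomial $-i^2$ lies in $(X_0)_-$, and its inclusion in $X_0$ is a homotopy equivalence. So the augmentation of $D'$ is given by restriction to this translate. The translate misses $P$, by the first claim of Lemma \ref{LemSpecial}. Hence the restriction kills $I$, and condition (3) holds.

\textbf{The algebra $C$.} It remains to show that $I$ is equivalent, over $\A(X)$, to an algebra with zero multiplication. Mark preimages under $\tilde S^m\to S^m$ by a tilde. This map is proper and its fibres are cubes. So by the Vietoris--Begle theorem it is a cohomology isomorphism over every open set.

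Let $X_1\subset\tilde X$ be the open set of points $x$ for which the set $\{i: x_i\in\operatorname{int}\mathbb I\}$ meets every special set. It is invariant under all $G_k$, and it misses $\tilde P_0$. We claim that
$$I\longrightarrow\A(X_1,X_1\setminus\tilde P)$$
is a quasi-isomorphism. By duality, in cohomology this is the map $H_*(\tilde Z,\tilde Z_0)\to H_*(\tilde Z,\tilde Z\setminus X_1)$, up to reindexing. Contracting the arc $\tilde S\setminus\operatorname{int}\mathbb I$ to $0$ in every coordinate shows that $\tilde Z_0\subset\tilde Z\setminus X_1$ is a homotopy equivalence. The claim follows.

The space $X_1$ is covered by the invariant open sets $\{x\in\tilde X: x_i\in\operatorname{int}\mathbb I\text{ for }i\in J\}$, where $J$ meets every special set. Two long subsets of $[m]\setminus J$ share at least three elements, since their union is not special. Applying Lemma \ref{LemProper} on each of these open sets, we see that $G_3\times(\tilde Z\cap X_1)\to X_1$ is a closed embedding. Now Lemma \ref{LemFlow}(3), for the flow $i^2$ and the set $\tilde P\cap X_1$, completes the proof.
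\end{proof}

\section{Linkages with a heavy triangle}

In this section $L$ has a heavy triangle and $M(L)$ is connected. We take $Q=Q_r$ from Remark \ref{RemForget}, with the forgetful map $U\to Q$. Condition (1) of Proposition \ref{PropCrit} holds by that remark, because the only basis element of degree $r$ is $y_{[m]}$.

First we fix some \textbf{notation}.
\begin{enumerate}
\item The edges $h_1=n-2$, $h_2=n-1$, $h_3=n$ are called \textit{heavy}. The letters $a,b,c$ denote $1,2,3$ in some order.
\item $\Gamma_c$ is the complex of all $J\subset[r-1]$ such that $J\cup\{h_a,h_b\}$ is short.
\item $\Gamma'_c$ is the complex of all $J\subset[r-1]$ such that $J\cup\{r,h_a,h_b\}$ is short.
\end{enumerate}
These complexes may be void, and they increase with $c$. For $J\subset[r-1]$, the set $J\cup\{h_c\}$ is long if and only if $[r-1]\setminus J\in\Gamma'_c$.

\begin{lemma}\label{LemHeavy}
\begin{enumerate}
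\item The set $\{h_1,h_2,h_3\}$ is long. Hence every long set contains a heavy edge.
\item The union of two faces of $\Gamma_3$ misses at least one element of $[r-1]$. It misses at least two if one of the faces belongs to $\Gamma'_3$.
\item If $J\in\Gamma'_c$ and $k<r$, then $J\cup\{k\}\in\Gamma_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=l_{n-2}+l_{n-1}$ and $\tau=1/2-\sigma$. The set $[r]$ contains three disjoint sets of length greater than $\tau$.

(1) We have $3\tau<1-\sigma-l_n$, that is, $2\sigma-l_n>1/2$. Since $\sigma\leq2l_n$, this gives $\sigma+l_n>1/2$.

(2) Each element $k\in[r]$ is avoided by two of the three sets, so $l([r]\setminus\{k\})>2\tau$. Hence two subsets of $[r]$ of length less than $\tau$ miss at least two elements of $[r]$. Apply this to the two faces, adding $r$ to the one in $\Gamma'_3$ if there is one.

(3) This holds because $l_k\leq l_r$.
\end{proof}

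Consider the part of $Q$ where the point $h_c$ differs from $h_a$ and $h_b$. There we can rotate $h_c$ to $\infty$ and then translate $h_a$ to $0$. We obtain coordinates $(s,\vartheta,x)$, where $s\in\R$ is the translation, $\vartheta\in\R$ is the position of $h_b$, and $x\in S^{r-1}$ records the remaining points. We call this the \textit{$c$-th chart}. The coordinate $s$ plays no role and will be omitted.

\subsection*{Putting back the point $r$}

\begin{prop}\label{PropBack}
The map $U\to Q$ satisfies conditions (2) and (3) of Proposition \ref{PropCrit}.
\end{prop}

\begin{proof}
Keep the point $n$ at $\infty$. Given a configuration in $Q$, a position is \textit{forbidden} if the points placed there form a long set together with $r$. Let $\Sigma_\infty\subset Q$ be the closed set where $\infty$ is forbidden, and $\Sigma_f$ the set where some real position is forbidden.

By \eqref{two}, there is at most one forbidden real position. It cannot tend to $\infty$ within $Q$, since $l_n\geq l_r$. So $\Sigma_f$ is closed, and the forbidden position is a continuous function on it. Extend this function to $Q$ and subtract it from the position of $r$. We get
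$$U\cong (Q\times S)\setminus\big(\Sigma_\infty\times\{\infty\}\ \cup\ \Sigma_f\times\{0\}\big).$$
Put $\Sigma=\Sigma_\infty\cup\Sigma_f$ and $\Sigma_0=\Sigma_\infty\cap\Sigma_f$, and let $Y=U\setminus\big(\Sigma_0\times(0,\infty)\big)$.

\textbf{The algebra $C=\A(Y)$.} The inclusion
$$Q\times(-\infty,0)\ \cup\ (Q\setminus\Sigma)\times S\ \subset\ Y$$
is a cohomology isomorphism. To see this, cover $Y$ by $Q\times(-\infty,0)$ and by the parts lying over $Q\setminus\Sigma_f$ and over $Q\setminus\Sigma_\infty$. On the first set and on all intersections the inclusion is an equality. On the other two sets it replaces an arc of $S$ by a smaller arc, so Mayer--Vietoris applies. Hence $C$ is equivalent to $\A(Q)\ltimes\A(Q\setminus\Sigma)\beta$, with $\beta$ of degree one. The augmentation is restriction to $Q\times\{-1\}$.

\textbf{The algebra $D'$.} At a point of $\Sigma_0$ there are two forbidden positions. The edges of $[n]\setminus\{r\}$ placed elsewhere have total length less than $l_r$, so none of them is heavy. By Lemma \ref{LemHeavy}(1), one position carries two heavy points $h_a,h_b$ and the other carries $h_c$. So $\Sigma_0$ is the disjoint union of three closed sets, given in the three charts by
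$$\Sigma_{0,c}=\big\{\vartheta=0,\ \ \{k: x_k\neq\infty\}\in\Gamma_c,\ \ \{k: x_k=0\}\notin\Gamma'_c\big\}\cap Q.$$
The set $\Sigma_{0,c}$ has the open neighbourhood
$$N_c=\big\{|\vartheta|<1,\ \ \{k: |x_k|\leq2\}\in\Gamma_c,\ \ \{k: |x_k|<2\}\notin\Gamma'_c\big\}.$$
It lies in $Q$: the second condition excludes a long set at $h_a$ or $h_b$, and the third excludes one at $h_c$. By excision, $\A(U)$ is the homotopy pullback of
$$C\longrightarrow D'=\prod_c\A(N_c\setminus\Sigma_{0,c})\longleftarrow D=\prod_c\A(N_c),$$
where the first map is restriction to the position $1$ of the point $r$.

Let $\R^2$ act on $N_c$ as follows. The first factor translates $\vartheta\in(-1,1)\cong\R$. The second translates the arc $S\setminus[-2,2]\cong\R$ in all the coordinates $x_k$ at once, and fixes $[-2,2]$. By Lemma \ref{LemHeavy}(2), the complements of two faces of $\Gamma_c$ intersect. So the proof of Lemma \ref{LemProper} shows that $\R^2\times\Sigma_{0,c}\to N_c$ is a closed embedding. By Lemma \ref{LemFlow}(4), $D'$ is a trivial extension of $D$. The augmentation is restriction to the homotopy equivalent subsets $N_c\cap\{\vartheta<0\}$.

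On $N_c\cap\{\vartheta<0\}$ the position of $h_a$ is not forbidden. Otherwise $J\cup\{h_a,r\}$ would be long for some $J\in\Gamma_c$, so $[r-1]\setminus J$ would lie in $\Gamma_a$, contrary to Lemma \ref{LemHeavy}(2). The same holds for $h_b$. Hence this subset misses $\Sigma_f$ if $c=3$, and misses $\Sigma_\infty$ otherwise. Over it, the point $r$ can therefore be moved within $Y$ from $1$ to $-1$, through $0$ or through $\infty$. This is the homotopy required in (3).
\end{proof}

\subsection*{Formality of the base}

Put $T=S^{r-1}$, the product of $r-1$ circles. For $p\in S$ let
$$Z_c(p)=\big\{x\in T:\ \{k: x_k\neq p\}\in\Gamma'_c\big\}.$$
Choose points $p_1,p_2,p_3\in S$ and small open arcs $O_c\ni p_c$ with disjoint closures. Put
$$V=T\setminus\bigcup_cZ_c(p_c),\qquad W_c=\big\{x\in T:\ \{k: x_k\notin O_c\}\in\Gamma_c\big\}\setminus Z_c(p_c).$$
By Lemma \ref{LemHeavy}(2), $W_c\subset V$.

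\begin{lemma}\label{LemNecks}
The space $Q$ is homotopy equivalent to the homotopy pushout of the inclusions $V\leftarrow W_1\sqcup W_2\sqcup W_3\to V$.
\end{lemma}

\begin{proof}
The three hypersurfaces on which two heavy points collide are disjoint and two-sided. They cut $Q$ into two parts, according to the cyclic order of the heavy points. Normalizing these points by $PSL_2(\R)$ shows that the parts are homotopy equivalent to
$$V^\pm=T\setminus\bigcup_c Z_c(p_c^\pm),$$
for two triples $(p^\pm_c)$ of opposite cyclic orders. We take $p_c^+=p_c$ for all $c$, and $p_c^-=p_c$ for $c=2,3$.

In the $c$-th chart, the hypersurface $\vartheta=0$ consists of the points $x\notin Z_c(\infty)$ with $\{k: x_k=0\}\in\Gamma_c$. Dilations show that it is homotopy equivalent to the subset where $\{k: |x_k|\leq2\}\in\Gamma_c$. This subset is a copy of $W_c$, and over it $\vartheta$ can range through $[-1,1]$.

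So $Q$ is the homotopy pushout of $V^+\leftarrow\bigsqcup W_c\to V^-$. Each of the maps is induced by an orientation preserving homeomorphism of $S$ that takes $p_c$ to $p_c^\pm$, and takes $O_c$ to an arc avoiding the other two points of the triple. The space of such homeomorphisms is connected. We may therefore take the identity in all cases except $W_1\to V^-$, for which we take a rotation.

Undo this rotation one coordinate at a time, moving $Z_1(p_1^-)$ together with the image of $W_1$. At each moment only one coordinate of the base point differs from both $p_1^+$ and $p_1^-$. By the second claim of Lemma \ref{LemHeavy}(2), the moving copy of $Z_1$ stays disjoint from $W_c\cup Z_c(p_c)$ for $c=2,3$. Likewise, the moving copy of $W_1$ stays disjoint from $Z_c(p_c)$. By isotopy extension, the homotopy type of the pushout does not change.
\end{proof}

\begin{prop}\label{PropBase}
The space $Q$ is formal.
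\end{prop}

\begin{proof}
\textbf{Step 1. A family of models.} Suppose that for each $k<r$ we are given an algebra $\Omega_k$ and differential ideals $\mathcal J_{k,c},\mathcal K_{k,c}\subset\Omega_k$, for $c=1,2,3$. In $\Omega=\bigotimes\Omega_k$ form the ideals
$$\jj_c=\sum_{J\in\Gamma'_c}\ \Omega\prod_{k\notin J}\mathcal J_{k,c},\qquad
\kk_c=\sum_{J\notin\Gamma_c}\ \Omega\prod_{k\in J}\mathcal K_{k,c}.$$
Call $k$ \textit{tame} if $\mathcal J_{k,c}\mathcal K_{k,c}=0$ and $\mathcal J_{k,a}\subset\mathcal K_{k,c}$ for all $a\neq c$. If all indices except possibly $k_0$ are tame, then
\begin{equation}\label{ideals}
\jj_c\kk_c=0,\qquad \jj_a\subset\kk_c\quad(a\neq c).
\end{equation}
Indeed, by Lemma \ref{LemHeavy}(3), a non-face of $\Gamma_c$ has an element other than $k_0$ outside any given face of $\Gamma'_c$. By Lemma \ref{LemHeavy}(2), the complement of a face of $\Gamma'_a$ remains a non-face of $\Gamma_c$ after $k_0$ is deleted.

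Let $s_c\jj_c$ be a copy of $\jj_c$ with degrees lowered by one, and set $d(s_cj)=j-s_c(dj)$. Declare all products of two such elements to be zero. By \eqref{ideals}, we obtain algebras and homomorphisms
\begin{equation}\label{diagram}
\mathcal V=\Omega\oplus s_1\jj_1\oplus s_2\jj_2\oplus s_3\jj_3\ \longrightarrow\ \mathcal W_c=(\Omega/\kk_c)\oplus s_c\jj_c,
\end{equation}
where the map kills $s_a\jj_a$ for $a\neq c$.

This diagram is natural in the data. Consider a morphism of data that is a quasi-isomorphism on every $\Omega_k$ and on all the given ideals. It induces a quasi-isomorphism of diagrams, by the K\"unneth formula. Indeed, $\jj_c$ and $\kk_c$ have finite filtrations whose quotients are tensor products of the given ideals and their quotient algebras.

\textbf{Step 2. From smooth forms to an exterior algebra.} Choose smaller open arcs $o_c$ with $p_c\in o_c\subset O_c$. In the \textit{geometric} data, $\Omega_k$ is the algebra of smooth forms on the circle. The ideal $\mathcal J_{k,c}$ consists of the forms supported in $o_c$, and $\mathcal K_{k,c}$ of the forms supported outside $\overline O_c$.

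By Mayer--Vietoris and K\"unneth, $\jj_c$ then computes the compactly supported cohomology of a regular neighbourhood of $Z_c(p_c)$. Similarly, $\kk_c$ computes that of the complement of $\{x:\{k:x_k\notin\overline O_c\}\in\Gamma_c\}$. For each $c$ these two open sets are disjoint, and so are the three regular neighbourhoods. Hence \eqref{diagram} is equivalent to $\Omega/\sum\jj_c\to\Omega/(\jj_c+\kk_c)$, which models the inclusions $W_c\to V$.

In the \textit{exterior} data, $\Omega_k$ is the exterior algebra on one generator $\beta_k$, and all six ideals equal $(\beta_k)$. Both kinds of data are tame. In a single coordinate they are joined by three quasi-isomorphisms:
\begin{enumerate}
\item shrink the three ideals $\mathcal K_{k,c}$ to the ideal of forms supported in one small arc $o$ disjoint from all $\overline O_c$;
\item enlarge all six ideals to the ideal of forms supported in a proper open arc containing $o,o_1,o_2,o_3$;
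\item pass to the subalgebra generated by a $1$-form $\beta_k$ with integral $1$ in this ideal.
\end{enumerate}
We do this for one coordinate after another. At most one coordinate fails to be tame at any stage, so \eqref{ideals} holds throughout.

\textbf{Step 3. The exterior model.} Now $\Omega$ has zero differential, and
$$\jj_1\subset\jj_2\subset\jj_3\subset\kk_3\subset\kk_2\subset\kk_1.$$
By Lemma \ref{LemNecks}, $\A(Q)$ is equivalent to the homotopy pullback of $\mathcal V\to\prod\mathcal W_c\leftarrow\mathcal V$. Since $\mathcal V\to\mathcal W_3$ is surjective, this pullback is the algebra of quadruples $(v_0,v_1,\pi_1,\pi_2)$ of the following kind. The elements $v_0,v_1\in\mathcal V$ agree in $\mathcal W_3$, and $\pi_c\in\mathcal W_c[t,dt]$ is a path between their images.

The $(\Omega/\kk_c)$-component of $\pi_c$ is a closed path. Requiring it to have the form $e+e'dt$, with constant $e$ and $e'$, gives a quasi-isomorphic subalgebra
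$$\mathcal P=\mathcal P_0\oplus s_3\jj_3\oplus s_1\jj_1[t,dt]\oplus s_2\jj_2[t,dt].$$
Here $d=0$ on $\mathcal P_0$, which consists of pairs $(e_0,e_1)\in\Omega\times\Omega$ congruent modulo $\kk_3$, together with the two terms $e'dt$. For a polynomial $f(t)$ and $c=1,2$, we have
$$d(s_3j)=(j,j),\qquad d\big(s_c(fj)\big)=\big(f(0)j,f(1)j\big)-s_c(f'dt\,j).$$

Let $\mathcal G$ be spanned by $s_3\jj_3$ and by the elements $s_c(fj)$ with $\int_0^1f=0$. The differential is injective on $\mathcal G$, so $\mathcal G+d\mathcal G$ is acyclic. It contains $d\mathcal P$, because $d(s_cj)=d(s_3j)$.

Finally, $\mathcal G+d\mathcal G$ is an ideal. The only product to be checked is that of $s_c(fj)$ with a term $e'dt$. It equals $\pm s_c(f\,dt\,je')$. Choose a primitive $F$ of $f$ with $\int_0^1F=0$. Then $F(0)=F(1)$, and so
$$s_c(f\,dt\,je')=d\big(F(0)\,s_3(je')-s_c(Fje')\big)\in d\mathcal G.$$
Thus $\mathcal P\to\mathcal P/(\mathcal G+d\mathcal G)$ is a quasi-isomorphism onto an algebra with zero differential.
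\end{proof}

\section{Formality of the moduli space}

\begin{thm}\label{ThmFormal}
For every generic planar linkage $L$, the moduli space $M(L)$ is formal over $\mathbb Q$. Consequently, its minimal model is the minimal model of the ring of Theorem \ref{ThmRing} tensored with $\mathbb Q$, and all its rational Massey products vanish.
\end{thm}

\begin{proof}
If $M(L)$ is disconnected, it consists of two tori, which are formal. Otherwise, apply Proposition \ref{PropLight} if $L$ has no heavy triangle. If it has one, combine Propositions \ref{PropCrit}, \ref{PropBack} and \ref{PropBase}. This proves formality over $\R$, and hence over $\mathbb Q$.
\end{proof}

\subsection*{Two examples}

\begin{enumerate}
\item Let $L=(1,1,1,1,1,1,1)$. The faces of $K$ are the subsets of $[6]$ with at most two elements, and the Betti numbers are $1,6,30,6,1$. A product $y_Ay_B$ is nonzero exactly when $[6]\setminus A$ and $[6]\setminus B$ are disjoint pairs, and then it equals $\pm y_{[6]}$. There is no heavy triangle. So the forms on $M(L)$ are equivalent to $R\ltimes R^\vee$, where $R$ is the exterior algebra on six generators truncated above degree two.

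\item Let $L=(1,1,1,3,3,4)$, the example of exotic products in \cite{D}. The sets $\{1\},\{2\},\{3\}$ show that $L$ has a heavy triangle. Theorem \ref{ThmRing} gives
$$y_{\{1,4,5\}}\cdot y_{\{2,4,5\}}\cdot y_{\{3,4,5\}}=y_{[5]}.$$
The classes $y_{\{k,4,5\}}$ and $x_k-y_{\{k,4,5\}}$, for $k=1,2,3$, are the generators coming from the two summands of $M(L)=T^3\#T^3$.
\end{enumerate}

\end{document}
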